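# Sharp bounds on the thermodynamics and shadow of Simpson–Visser black holes with ordinary and phantom global monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which heat capacities a Simpson–Visser black hole with an ordinary or phantom global monopole can have in a theory with fixed couplings. The matter consists of the monopole, a phantom scalar and a magnetic field, with an arbitrary interaction function. If the black hole is stable against radial perturbations, then $1/C>(2a^2-r_h^2)/[2\pi r_h^2(r_h^2+a^2)]$, whatever the interaction. The heat capacity is therefore positive for $r_h\le\sqrt2\,a$. This enlarges the range $r_h<a$ obtained by varying the mass at fixed bounce parameter $a$, and the value given by that prescription belongs to no stable source. A second inequality shows that the product of the Hawking temperature and the shadow radius strictly increases with the mass. The two inequalities are optimal and jointly complete: every pair of values they allow is realized by an exact family of solutions of a radially stable theory. Both are derived for general black-bounce metrics.

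**Keywords:** Simpson–Visser black hole; Global monopoles; Heat capacity; Radial stability; Shadow.

## 1 Introduction

Regular black holes (BHs), beginning with Bardeen's model [1], replace the central singularity by a region of finite curvature. The Simpson–Visser (SV) metric [2] does this with a single length $a$: the areal radius reaches a minimum behind the horizon and then grows again. Bronnikov and Walia [3] and Cañate [4] sourced this black bounce by a phantom scalar and a nonlinear magnetic field. Sources in which the two fields interact are also known [5]. One metric thus has many sources.

A global monopole (GM) changes the solid angle at infinity. An ordinary GM (OGM) produces a deficit [6] and a phantom GM (PGM) an excess [7]. Al-Badawi [8] combined both with the SV metric. He found a positive heat capacity for small horizons, $r_h<a$, a positive free energy throughout, and a shadow radius independent of $a$. The OGM metric also describes a black bounce in a string cloud, for which Ref. [9] reported a negative heat capacity.

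Ref. [8], like other recent studies [10, 11], differentiates with respect to the mass at fixed $a$. Reconstructed Lagrangians contain the parameters of the metric, so such a variation changes the theory or its charges [12]. Karakasis, Saridakis and Tang [13] fixed the couplings of the source of Ref. [3] and studied the resulting SV family, along which the magnetic charge varies. Bronnikov, Ibadov and Kunz [14] then showed numerically that this source is radially unstable. These works leave open what the geometry itself implies about the heat capacity at fixed couplings and charges.

In this work we answer that question for all radially stable sources of the scalar–magnetic type, and we do the same for the growth of the shadow. The radial perturbation equation is standard [14, 15]. So is the link between perturbation energy and the second variation of the mass [16], which Ref. [17] recently used to separate thermal from dynamical stability for the Canfora–Maeda BH. Our heat capacity bound is an analogue of the Le Chatelier–Braun principle [18], with the sign reversed by the phantom field. To our knowledge, the two bounds and the proof of their completeness are new.

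Section 2 introduces the metric, its sources and their radial perturbations. Section 3 treats the thermodynamics and Section 4 the shadow. Section 5 summarizes the results and their limits.

## 2 Simpson–Visser BHs with GMs and their sources

We consider static metrics

$$ds^2=-f(r)\,dt^2+\frac{dr^2}{f(r)}+R(r)^2d\Omega^2 .\tag{1}$$

The SV BH with a GM [8] has

$$f=\alpha-\frac{2M}{R},\qquad R=\sqrt{r^2+a^2},\qquad \alpha=1-8\pi\xi\eta^2 .\tag{2}$$

Here $\eta$ is the symmetry-breaking scale, with $\xi=1$ for an OGM and $\xi=-1$ for a PGM. We assume $\alpha>0$ and $0<a<2M/\alpha$. The horizon has areal radius $R_h=2M/\alpha$ and lies at $r_h=\sqrt{R_h^2-a^2}$.

### 2.1 Field equations

The theories we study have the action

$$I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[\mathcal R+2(\nabla\phi)^2-8\pi\xi\eta^2\mathcal X-2W(\phi,\mathcal F,\mathcal X)\Big],\tag{3}$$

where $\mathcal F=F_{\mu\nu}F^{\mu\nu}$, $\mathcal X=\nabla_\mu n\cdot\nabla^\mu n$, and $n$ is the unit triplet of the GM. The function $W$ is arbitrary and smooth. A term $-\phi^2\mathcal X$ in $W$ makes $\phi$ the modulus of a phantom triplet, so that case is included.

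The hedgehog $n=\hat{\mathbf x}$ and the field $F=q\sin\theta\,d\theta\wedge d\varphi$ solve their equations in any spherical configuration. They give $\mathcal X=2/R^2$ and $\mathcal F=2q^2/R^4$. At fixed $q$ the theory therefore enters only through

$$P(R,\phi)=\alpha-R^2\,W\big(\phi,\,2q^2/R^4,\,2/R^2\big).\tag{4}$$

We call $P$ the *source*. Every smooth function of $R>0$ and $\phi$ arises in this way.

Outside the horizon we use $R$ as a coordinate and write

$$ds^2=-\sigma^2N\,dt^2+\frac{dR^2}{N}+R^2d\Omega^2,\qquad z=R\,\partial_R\phi .$$

With a dot denoting $\partial_t$, the field equations are

$$\partial_R(R\sigma N)=\sigma P,\qquad R\,\partial_R\ln\sigma=-z^2-\Big(\frac{R\dot\phi}{\sigma N}\Big)^2,\qquad \dot N=2Nz\dot\phi,\tag{5}$$

$$RN\,\partial_Rz+Pz-\frac{R^2}{\sigma}\,\partial_t\Big(\frac{\dot\phi}{\sigma N}\Big)=\frac12P_\phi .\tag{6}$$

The angular Einstein equation follows from the Bianchi identity. For the metric (1) we have $\sigma=1/R'$ and $N=fR'^2$, where a prime denotes $d/dr$. Equations (5) and (6) then become

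$$R''=R\phi'^2,\qquad (fRR')'=P,\qquad 2(fR^2\phi')'=P_\phi .\tag{7}$$

The metric thus fixes $z^2=RR''/R'^2$. It also fixes $P$ and $P_\phi$ along the curve $(R(r),\phi(r))$, but it leaves $P_{\phi\phi}$ free. For the metric (2),

$$\phi=\arctan\frac ra,\qquad z=\frac ar .$$

One source for it is that of Ref. [3] with the GM added,

$$P_{\rm BW}=\alpha-\frac{4M}{5a^3}R^2\cos^5\phi-\frac{6Ma^2}{5R^3}.\tag{8}$$

Our arguments apply more generally. By a *BH exterior* we mean a solution of (7) with the following properties:

- It is smooth across $r_h$, with $f(r_h)=0<f'(r_h)$ and $f>0$ for $r>r_h$.
- For $r\ge r_h$ it has $R'>0$, and $z$ does not vanish identically there.
- At infinity, $R'\to1$, $f=\alpha-2M/R+O(R^{-2})$, $z=O(R^{-1})$ and $z'=O(R^{-2})$.

### 2.2 Radial perturbations

Let $\delta$ denote a variation at fixed $R$ and fixed source, and put $u=\delta\phi$. Up to terms quadratic in $\dot\phi$, Eq. (5) gives $\partial_R(RN)=P+Nz^2$. Varying this and using $R\,\partial_R\sigma=-z^2\sigma$, we find

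$$\partial_R\big[R\sigma(\delta N-2Nzu)\big]=u\,\big[\sigma P_\phi-2\,\partial_R(R\sigma Nz)\big].\tag{9}$$

The bracket on the right vanishes exactly when the static scalar equation holds. The bracket on the left is time independent, by the last equation in (5). Hence

$$\delta N=2Nzu-\frac{2\mu}{R\sigma},\qquad \mu=\text{const}.\tag{10}$$

We now vary Eq. (6). The terms with $R$-derivatives of $u$ combine into $(fR^2u')'$. By Eq. (10) and the background equation (6), the term containing $\delta N$ is

$$R\,\partial_Rz\;\delta N=zu\,(P_\phi-2Pz)-2\mu z' .$$

The result is

$$Lu-\frac{R^2}{f}\ddot u=2\mu z',\qquad Lu\equiv(fR^2u')'-\mathcal Mu,\qquad \mathcal M=\tfrac12P_{\phi\phi}-2zP_\phi+2z^2P .\tag{11}$$

Dynamical modes have $\mu=0$. In terms of $Ru$ and $dr_*=dr/f$, they obey a Schrödinger equation with energy form

$$Q[w]=\int_{r_h}^\infty\big(fR^2w'^2+\mathcal Mw^2\big)\,dr .$$

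We call the source *radially stable* if $Q[w]\ge0$ for every compactly supported Lipschitz function $w$. This is the usual condition for the absence of exponentially growing spherical perturbations.

Thermodynamics concerns static perturbations. By a *response* we mean a static solution of

$$Lu=2z'\tag{12}$$

that is smooth up to $r_h$ and has $u=o(r^{-1/2})$ at infinity, with $\delta\sigma\to0$. Equation (10) then gives $\delta M=\mu=1$. The tangent to a branch of static BHs of one theory, parametrized by $M$ and with this falloff, is a response. All derivatives $d/dM$ below refer to a response.

We shall use one identity repeatedly. Let $v$ be smooth, let $w=v$ or $w=\min(v,0)$, and let $\chi$ have compact support. Integration by parts gives

$$Q[\chi w]=\int fR^2\chi'^2w^2\,dr-\int\chi^2\,w\,Lv\,dr .\tag{13}$$

Choose $\chi_k=\chi_0(r_*/k)$, where $0\le\chi_0\le1$, $\chi_0=1$ on $[-1,1]$ and $\chi_0=0$ outside $[-2,2]$. The first integral is then at most a constant times $k^{-1}\sup_{|r_*|\le2k}R^2w^2$. It tends to zero if $v$ is bounded and $v=o(r^{-1/2})$.

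For example, the source (8) gives $L(1/r)=6Mr/R^3$, so $Q[\chi_k/r]\to-6M\int dr/R^3<0$. This reproduces the instability found in Ref. [14], for any $\alpha$. The source (8) therefore lies outside the class to which our bounds apply. Section 3.3 shows that the class is not empty.

## 3 Thermodynamics of Simpson–Visser BHs with GMs

### 3.1 First law and heat capacity

Equation (5) gives the Hawking temperature as

$$4\pi T=f'(r_h)=\sigma\,\partial_RN\big|_{R_h}=\frac{\sigma P}{R}\Big|_{R_h}.\tag{14}$$

Under a response the horizon moves by $\delta R_h=-\delta N/\partial_RN=1/(2\pi TR_h)$. Hence $dM=T\,dS$ with $S=\pi R_h^2$, for every source. For the metric (2),

$$T=\frac{\alpha\,r_h}{4\pi R_h^2},\qquad S=\pi R_h^2,\qquad G=M-TS=M\Big(1-\frac{r_h}{2R_h}\Big).\tag{15}$$

So $M/2<G<M$. The positivity of the free energy found in Ref. [8] survives when its entropy is replaced by the one appropriate to the action (3).

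Next we vary the Tolman temperature $\mathcal T(R)=T/(\sigma\sqrt N)$ at fixed $R$. There are four contributions to $\delta\ln\mathcal T$.

1. The horizon shifts by $\delta R_h/R'=2/(f'RR')$ in $r$. Along the background, $\sigma P/R=(fRR')'/(RR')$. At $r_h$ this equals $f'$ and has derivative $(f'RR')'/(RR')$. The shift therefore contributes $1/(TC_*)$, where
$$\frac1{C_*}\equiv\frac{(f'RR')'}{2\pi f'\,(RR')^2}\bigg|_{r_h}.\tag{16}$$
2. The scalar changes at the horizon. Equation (6) gives $P_\phi=2Pz$ there, so this contributes $2zu|_{r_h}$.
3. By Eq. (5), the factor $\sigma(R_h)/\sigma(R)$ contributes $2\int_{r_h}^r zu'\,dr$.
4. By Eq. (10), the factor $N^{-1/2}$ contributes $-zu+1/(fRR')$.

We add these and integrate the third by parts, which cancels the second. This yields

$$\delta\ln\mathcal T(R)=\frac1{TC_*}+\frac1{fRR'}+zu-2\int_{r_h}^{r}z'u\,dr .\tag{17}$$

Letting $r\to\infty$, we obtain the heat capacity at fixed couplings and charges:

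$$\frac1C=\frac{dT}{dM}=\frac1{C_*}+T\Delta_1,\qquad \Delta_1=-2\int_{r_h}^\infty z'u\,dr .\tag{18}$$

The quantity $C_*$ depends only on the metric at the horizon. The source enters only through $\Delta_1$, whose sign is fixed by stability.

**Theorem 1.** *For every BH exterior with a radially stable source, every response satisfies*

$$\frac1C>\frac1{C_*}.\tag{19}$$

*Proof.* Equations (12) and (13) with $w=v=u$ give $\Delta_1=\lim_kQ[\chi_ku]\ge0$. To prove strictness, let $w$ be a test function. For large $k$ we have $\chi_k=1$ near its support, so the bilinear form of $Q$ satisfies $Q(\chi_ku,w)=-2\int z'w\,dr$. The Cauchy–Schwarz inequality for the nonnegative form $Q$ then gives

$$4\Big(\int z'w\,dr\Big)^2\le Q[w]\,\Delta_1 .$$

Since $z\to0$ at infinity and $z\not\equiv0$, some $w$ makes the left side positive. Hence $\Delta_1>0$. ∎

### 3.2 Local thermodynamic stability

For the metric (2), $f'RR'=2Mr^2/R^3$, and Theorem 1 becomes

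$$\boxed{\;\frac1C>\frac{2a^2-r_h^2}{2\pi\,r_h^2\,(r_h^2+a^2)}\;}\tag{20}$$

Every radially stable source therefore gives a positive, finite heat capacity when

$$r_h\le\sqrt2\,a,\qquad\text{that is,}\qquad \frac aM\ge\frac{2}{\sqrt3\,(1-8\pi\xi\eta^2)} .\tag{21}$$

A PGM lowers this threshold in $a/M$, and an OGM raises it. In the limit $a\to0$ the right side of (20) tends to the Schwarzschild value $-1/(2\pi r_h^2)$.

Varying $M$ at fixed $a$ gives instead $C_a=2\pi r_hR_h^3/(a^2-r_h^2)$. The expression printed in Ref. [8] has a different prefactor, but it too changes sign at $r_h=a$. A short calculation gives

$$\frac1{C_*}-\frac1{C_a}=\frac{a^2\,(2a^2+r_hR_h)}{2\pi r_h^2R_h^3\,(R_h+r_h)}>0 .\tag{22}$$

So $C_a$ violates (20) for all $a>0$, and it is the heat capacity of no radially stable source. The same is true of $T(\partial S/\partial T)_a$ with the area entropy, whose inverse is $1/C_*-a^2/(2\pi r_h^2R_h^2)$.

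The bound applies equally to other seed metrics. If $f=F(R)$ and $R^2=r^2+a^2$, Eq. (16) reads

$$\frac1{C_*}=\frac{1}{2\pi R_h}\Big(\frac{F_{RR}}{F_R}+\frac1R\Big)_{R_h}+\frac{a^2}{\pi r_h^2R_h^2}.\tag{23}$$

The first term is the inverse heat capacity of the seed family $F-2\,\delta M/R$. For a Reissner–Nordström seed it is the usual fixed-charge value. With a stable source, the bounce always raises $1/C$ above that of the seed.

We may also enclose the BH (2) in a cavity [19], fixing $R$ and $\phi$ at a wall $r=r_B$. We then solve Eq. (12) with $u(r_B)=0$. The quasilocal energy is $-R\sqrt N$ at the wall, up to a constant, and by Eq. (10) it changes by $1/\sqrt{f(r_B)}$. The wall temperature is $\mathcal T(R_B)$. Equation (17), followed by the proof of Theorem 1 on $(r_h,r_B)$, gives

$$\frac1{C_B}>\frac1{C_*}+\frac{T}{r_B\,f(r_B)} .\tag{24}$$

At $a=0$ and $\eta=0$ the right side is York's value $(3M-R_B)/[8\pi M^2(R_B-2M)]$.

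### 3.3 Optimality

Call $u$ *admissible* if it is smooth and positive on $[r_h,\infty)$, with $u=O(R^{-1})$ and $u'=O(R^{-2})$. We show that every such function occurs in an exact nonlinear family.

**Theorem 2.** *Let a BH exterior have $z'<0$, and let $u$ be admissible. Then there is a radially stable source with an exact one-parameter family of static BHs that passes through the given exterior and has response $u$. For the metric (2), the source can be chosen so that the whole spacetime $-\infty<r<\infty$ is a solution.*

*Proof.* Extend $u$ as a smooth positive function to $R\ge R_1$, with $R_1$ slightly below $R_h$. Write $\phi_0$ and $N_0$ for the background. For small $|s|$ define

$$\phi_s=\phi_0+su,\qquad z_s=R\,\partial_R\phi_s,\qquad \sigma_s=\exp\int_R^\infty\frac{z_s^2}{\tilde R}\,d\tilde R .$$

At each $R$, let $N_s$ be the solution of the linear equation

$$\partial_sN_s=2N_sz_su-\frac{2}{R\sigma_s}\tag{25}$$

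with initial value $N_0$. Since $u>0$, the map $(R,s)\mapsto(R,\phi_s(R))$ is a diffeomorphism onto a strip in the $(R,\phi)$ plane. On this strip we define a single function $P$ by

$$P\big(R,\phi_s(R)\big)=\sigma_s^{-1}\,\partial_R(R\sigma_sN_s).$$

Equations (5) now hold for every $s$. Identity (9) was derived from (5) alone, so it holds with $\delta=\partial_s$. Its left side vanishes by (25). Since $u\ne0$, the scalar equation follows, and each member of the family solves the same theory.

We have $z_su=O(R^{-2})$ and $\sigma_s=1+O(R^{-2})$. Equation (25) then gives $N_s=\alpha-2(M+s)/R+O(R^{-2})$. For small $|s|$ the simple zero of $N_0$ persists, and $N_s>0$ beyond it. These solutions are therefore BHs of mass $M+s$ with response $u$.

Every test function can be written as $\chi u$. Equations (12) and (13) give

$$Q[\chi u]=\int\big(fR^2u^2\chi'^2-2z'u\,\chi^2\big)\,dr\ge0,$$

so the source is radially stable.

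It remains to extend $P$. Let $\zeta$ be a smooth cutoff supported in the strip and equal to one on the exteriors of all members with sufficiently small $|s|$. Replace $P$ by $P_0+\zeta\,(P-P_0)$, where $P_0$ is any source of the background. By Eq. (7), $P-P_0$ and its $\phi$-derivative vanish on the curve $s=0$, so the background remains a solution. For the metric (2) we take $P_0=P_{\rm BW}$. A thin strip lies in $\phi>0$, $R>a$, so it misses the bounce and the region $r<0$, where the source is unchanged. ∎

Replacing $u$ by a positive multiple, we see that $\Delta_1$ takes every positive value. The bound (20) is thus optimal. For each $r_h>\sqrt2\,a$ there are stable sources with $C<0$ and others with $C>0$, so the threshold (21) is optimal too.

A closed-form example provides an independent check. Fix $\kappa>0$, put $\phi_a=\arccos(a/R)$ for $R>a$, and take

$$P=\alpha-\frac{2M\cos^2\phi}{R}-\frac2\kappa\Big[\phi-\phi_a+\sin\phi\cos\phi-\sin^2\phi\,\cot\phi_a\Big].$$

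Here $M$, $a$ and $\kappa$ are couplings. Substitution in Eq. (7) shows that, for every $\tilde a$ near $a$, this source has the solution

$$R^2=r^2+\tilde a^2,\qquad \phi=\arctan\frac r{\tilde a},\qquad f=\alpha-\frac{2M}R-\frac2\kappa(\phi-\phi_a).\tag{26}$$

Its mass is $M+(a-\tilde a)/\kappa$. At $\tilde a=a$ it is the metric (2), with response $u=\kappa/r$. Differentiating $T=f'(r_h)/4\pi$ directly along this family gives

$$\frac{d\ln T}{dM}=\frac{2(2a^2-r_h^2)}{\alpha\,r_h^3}+\frac{\kappa a}{r_h^2},$$

in agreement with Eq. (18).

## 4 Shadows of Simpson–Visser BHs with GMs

As in Ref. [8], light follows null geodesics of the metric (1). We assume that $R/\sqrt f$ has a unique, nondegenerate minimum outside the horizon, at the photon sphere $r_{ph}$. A distant static observer sees the shadow radius

$$R_s=\sqrt\alpha\,\min_r\frac{R}{\sqrt f}.$$

For the metric (2),

$$R_{ph}=\frac{3M}{\alpha},\qquad r_{ph}=\sqrt{R_{ph}^2-a^2},\qquad R_s=\frac{3\sqrt3\,M}{\alpha}.$$

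That $R_s$ does not contain $a$ is well known [8, 20, 21]. Its growth along a branch of one theory is a separate question, because neighbouring solutions need not have the form (2).

We have $TR_s=\sqrt\alpha\,\min_R\,[R\,\mathcal T(R)]$. The displacement of the minimum does not contribute at first order, so Eq. (17) gives

$$\frac{d\ln(TR_s)}{dM}=\frac1{TC_*}+\frac1{fRR'}\bigg|_{r_{ph}}+\Delta_2,\qquad \Delta_2=zu\big|_{r_{ph}}-2\int_{r_h}^{r_{ph}}z'u\,dr .\tag{27}$$

**Theorem 3.** *Consider a BH exterior with $z'<0$ and a photon sphere as above.*

*(i) For every radially stable source, every response satisfies*

$$\frac{d\ln(TR_s)}{dM}>\frac1{TC_*}+\frac1{fRR'}\bigg|_{r_{ph}} .\tag{28}$$

*(ii) Every pair of values of $1/C$ and $d\ln(TR_s)/dM$ allowed by (19) and (28) occurs on an exact branch of a radially stable source.*

*Proof.* (i) Apply Eq. (13) with $v=u$ and $w=\min(u,0)$. Stability gives

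$$0\le\lim_kQ[\chi_kw]=-2\int z'w\,dr .$$

Since $z'<0$ and $w\le0$, this forces $w=0$, so $u\ge0$. At a zero of $u$ outside the horizon we would have $u'=0$ and $fR^2u''=2z'<0$, which contradicts $u\ge0$. Hence $u>0$. Also $z>0$, because $z$ decreases to zero. Both terms of $\Delta_2$ are therefore positive.

(ii) By Theorem 2, it suffices to show that the linear map $u\mapsto(\Delta_1,\Delta_2)$ sends the admissible functions onto the open positive quadrant. A nonnegative bump supported beyond $r_{ph}$ gives $(1,0)$ after rescaling. A narrow nonnegative bump at $r_{ph}$ of height $1/z(r_{ph})$ gives a pair arbitrarily close to $(0,1)$.

Given a target pair, subtract the image of $\epsilon/R$, with $\epsilon>0$ small enough that both entries stay positive. If the second bump is narrow enough, the remainder is a positive combination of the images of the two bumps. Adding that combination of bumps to $\epsilon/R$ gives the required admissible function. ∎

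The metric (2) has $z'=-a/r^2<0$, $f(r_{ph})=\alpha/3$ and $r_{ph}^2=\frac94r_h^2+\frac54a^2$. Multiplying (28) by $M=\alpha R_h/2$, we find

$$\boxed{\;\frac{d\ln(TR_s)}{d\ln M}>\frac{R_h}{r_h}\left[\frac{2a^2}{r_h^2}-1+\Big(1+\frac{5a^2}{9r_h^2}\Big)^{-1/2}\right]\ge\frac{31}{18}\,\frac{a^2R_h}{r_h^3}>0\;}\tag{29}$$

The second step uses $(1+x)^{-1/2}\ge1-x/2$.

For $a=0$ the product $TR_s=3\sqrt3\,\alpha/8\pi$ is independent of the mass. For any $a>0$ and any stable source it strictly increases, for an OGM and a PGM alike. In particular, a negative heat capacity forces the shadow to grow with the mass. On the family (26), $\Delta_1=\Delta_2=\kappa a/r_h^2$, so $d\ln R_s/d\ln M=R_{ph}/r_{ph}$. This slope depends on $a$, although $R_s$ itself does not.

Finally, the right side of (24) at $r_B=r_{ph}$ is $T$ times the right side of (28), and is therefore positive. Since $rf$ increases with $r$, every wall at or inside the photon sphere gives $C_B>0$, for all $a>0$ and all stable sources. This extends the positive-heat-capacity half of the known photon-sphere criterion for Schwarzschild BHs [19, 22].

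## 5 Conclusions and Summary

We studied the SV BH with an OGM or a PGM as a solution of the theories (3), at fixed couplings and charges. For all radially stable sources we proved the following.

- **Local stability.** The heat capacity obeys (20) and is positive for $r_h\le\sqrt2\,a$. This replaces the range $r_h<a$ of Ref. [8], and the constant $\sqrt2$ cannot be improved.
- **Fixed-$a$ thermodynamics.** The heat capacity obtained by varying the mass at fixed $a$ is never that of a stable source.
- **Shadow.** The product $TR_s$ increases with the mass, at a rate bounded below by (29).
- **Completeness.** These two inequalities are the only constraints that the geometry and radial stability place on the two derivatives.
- **Other metrics.** The heat capacity bound holds for every BH exterior. The shadow bound and completeness hold whenever $RR''/R'^2$ has negative derivative outside the horizon.

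Local thermodynamic stability here means $C>0$, as in Ref. [8]. The free energy (15) remains positive, and we have not compared the BH with other solutions of the same theory. We make no claim about non-spherical perturbations, which may be unstable, especially for a PGM. The sources of Theorem 2 are reconstructed and need not have a Maxwell limit, and we have not examined the deep interiors of the neighbouring solutions.

Natural next steps are to extend Eq. (17) to scalars coupled to curvature or with nonlinear kinetic terms, and to rotating black bounces.

## Data Availability Statement

All results are analytic. No data or code were produced.

## References

1. J. M. Bardeen, in *Proceedings of GR5*, Tbilisi (1968), p. 174.
2. A. Simpson and M. Visser, JCAP **02** (2019) 042.
3. K. A. Bronnikov and R. K. Walia, Phys. Rev. D **105**, 044039 (2022).
4. P. Cañate, Phys. Rev. D **106**, 024031 (2022).
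5. D. S. J. Cordeiro et al., "Black bounce solutions via nonminimal scalar-electrodynamic couplings", arXiv:2509.24053.
6. M. Barriola and A. Vilenkin, Phys. Rev. Lett. **63**, 341 (1989).
7. S. Chen and J. Jing, Class. Quantum Grav. **30**, 175012 (2013).
8. A. Al-Badawi, "Thermodynamics and shadow of Simpson-Visser black hole with phantom global monopoles", arXiv:2602.03888.
9. M. E. Rodrigues and M. V. de S. Silva, "Embedding regular black holes and black bounces in a cloud of strings", arXiv:2210.05383.
10. A. A. M. Silva, M. H. Macedo and R. R. Landim, "Topological thermodynamics of generalized Bardeen black hole", arXiv:2605.22686.
11. F. Ahmed, A. Al-Badawi and İ. Sakallı, "Simpson-Visser regularization of the quantum Oppenheimer-Snyder-Datt black hole", arXiv:2610.02266.
12. B. Toshmatov, B. Ahmedov, N. Isamadinova and C. Yuan, "First law of thermodynamics of regular black holes at fixed couplings", arXiv:2610.08099.
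13. T. Karakasis, E. N. Saridakis and Z.-Y. Tang, "Thermodynamically massless Simpson-Visser black holes", arXiv:2603.10429.
14. K. A. Bronnikov, R. Ibadov and J. Kunz, "Instabilities of Simpson-Visser black bounces sourced by a phantom scalar and nonlinear electrodynamics", arXiv:2611.08322.
15. K. A. Bronnikov, J. C. Fabris and A. Zhidenko, Eur. Phys. J. C **71**, 1791 (2011).
16. S. Hollands and R. M. Wald, Commun. Math. Phys. **321**, 629 (2013).
17. "Thermodynamic and dynamical instability of the Canfora-Maeda black hole", arXiv:2612.41144.
18. L. D. Landau and E. M. Lifshitz, *Statistical Physics*, Part 1, §22.
19. J. W. York, Phys. Rev. D **33**, 2092 (1986).
20. H. C. D. Lima Junior, L. C. B. Crispino, P. V. P. Cunha and C. A. R. Herdeiro, Phys. Rev. D **103**, 084040 (2021).
21. F. S. N. Lobo, D. Mesquita and L. F. Dias da Silva, "Critical curves and throat degeneracy in black bounces", arXiv:2611.21355.
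22. R. André and J. P. S. Lemos, "Thermodynamics of $d$-dimensional Schwarzschild black holes in the canonical ensemble", arXiv:2101.11010.
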